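\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}\quad}%
  {\qquad$\Box$\par\medskip}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}

\begin{document}

\title{Permutation groups, transversals and poset block structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite transitive permutation group preserving a \emph{poset
block structure}, that is, a distributive lattice of commuting uniform
partitions. Anagnostopoulou-Merkouri, Bailey and Cameron showed that $G$
embeds in a \emph{generalised wreath product} of groups obtained from its
action. We give a short, direct proof. A choice of transversals assigns
coordinates to the points, and in these coordinates each element of $G$
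is given by the formula defining the product. We also observe that the
factors cannot be made smaller.
\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$. If $G$
preserves a partition, then the Krasner--Kaloujnine theorem~\cite{kk} places
it inside a wreath product. The main theorem of Anagnostopoulou-Merkouri,
Bailey and Cameron \cite[Theorem 4.21]{abc} replaces the single partition by
a poset block structure. Such a structure determines a poset $M$, the action
of $G$ determines a group $G^*(m)$ for each $m\in M$, and the theorem says
that $G$ embeds in the generalised wreath product of these groups over $M$.

Our purpose is to prove this theorem, with the same hypotheses and the same
factors, by writing the embedding down. Each $G^*(m)$ is the group induced
on the parts of one partition lying within a part of a coarser one. The
classical transversal argument, applied to this pair of partitions, gives
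every point an $m$th coordinate. The key observation is that the
transversals for different $m$ need not be related in any way: however they
are chosen, the coordinates identify $\Omega$ with a Cartesian product. The
embedding then follows from one identity in $G$. The only theorem used in
the proof is Birkhoff's description of finite distributive lattices, which
is how the poset $M$ arises in the first place.

The paper is arranged as follows. Section~\ref{s:lat} gives the definitions,
and Section~\ref{s:hist} describes earlier work and our debts to it. The
theorem is stated and proved in Section~\ref{s:pg}. Section~\ref{s:misc}
contains an example and some remarks.

\section{Lattices of Partitions}
\label{s:lat}

\subsection{Partitions}

We identify partitions of $\Omega$ with equivalence relations, and write
$\Phi\preccurlyeq\Psi$ if $\Phi$ refines $\Psi$. The least partition is
equality, $E$, and the greatest is $U=\{\Omega\}$. The parts of the meet
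$\Phi\wedge\Psi$ are the non-empty intersections of a part of $\Phi$ with a
part of $\Psi$. The join $\Phi\vee\Psi$ is the least equivalence relation
containing both. A partition is \emph{uniform} if its parts have equal size.

We say that $\Phi$ and $\Psi$ \emph{commute} if
$\Phi\circ\Psi=\Psi\circ\Phi$, where $\circ$ is composition of relations.
In that case $\Phi\circ\Psi$ is equal to its own converse and its own
square, so it is an equivalence relation, and hence
$\Phi\circ\Psi=\Phi\vee\Psi$. This is a classical observation~\cite{ddj}.

\subsection{Poset block structures}

A \emph{poset block structure} on $\Omega$ is a distributive sublattice
$\Lambda$ of the partition lattice which contains $E$ and $U$, and whose
members are uniform and commute in pairs. A group \emph{preserves} $\Lambda$
if every member of $\Lambda$ is invariant under it.

The \emph{associated poset} $(M,\sqsubseteq)$ consists of the members of
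$\Lambda\setminus\{E\}$ which are not the join of two strictly smaller
members, ordered by refinement. A subset of $M$ is a \emph{down-set} if it
is closed downwards, and \emph{ancestral} if it is closed upwards. For
$m\in M$, put
\[
A(m)=\{j\in M:j\sqsupset m\},\qquad D(m)=\{j\in M:j\sqsubset m\},
\]
and let $A[m]=A(m)\cup\{m\}$ and $D[m]=D(m)\cup\{m\}$.

Birkhoff's representation theorem \cite[Theorem 5.12]{dp}, which holds for
every finite distributive lattice, says that $D\mapsto\Pi_D=\bigvee D$ is an
isomorphism from the lattice of down-sets of $M$, under intersection and
union, onto $\Lambda$.

For an ancestral set $A$, we call the parts of $\Pi_{M\setminus A}$ the
\emph{$A$-parts}. Thus the only $\emptyset$-part is $\Omega$, the $M$-parts
are the singletons, and if $B\subseteq A$ then each $A$-part lies in a
unique $B$-part.

\begin{lemma}\label{l:meet}
Let $A$ and $B$ be ancestral. If an $A$-part $P$ and a $B$-part $P'$ lie in
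the same $(A\cap B)$-part, then $P\cap P'$ is an $(A\cup B)$-part.
\end{lemma}

\begin{proof}
Put $\Phi=\Pi_{M\setminus A}$ and $\Psi=\Pi_{M\setminus B}$. A point of $P$
and a point of $P'$ are related by
$\Pi_{M\setminus(A\cap B)}=\Phi\vee\Psi=\Phi\circ\Psi$, and the intermediate
point lies in $P\cap P'$. Being non-empty, $P\cap P'$ is a part of
$\Phi\wedge\Psi=\Pi_{M\setminus(A\cup B)}$.
\end{proof}

\subsection{Generalised wreath products}

Permutations act on the right. Suppose that we are given a group
$H(m)\le\Sym(\Omega_m)$ for each $m\in M$. Write $\pi^m$ for the projection
of $\prod_{j\in M}\Omega_j$ onto $\Omega^m=\prod_{j\in A(m)}\Omega_j$; an
empty product has one element. The \emph{generalised wreath product} of the
groups $H(m)$ over $M$, as defined in~\cite{bprs}, is the group of all
permutations $f$ of $\prod_{j\in M}\Omega_j$ of the form
\begin{equation}\label{e:gwp}
(\omega f)_m=\omega_m(\omega\pi^mf_m)\qquad\hbox{for all }m\in M,
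\end{equation}
where each $f_m$ is a function from $\Omega^m$ to $H(m)$. In words, the
$m$th coordinate is moved by an element of $H(m)$ which depends only on the
coordinates strictly above $m$.

\section{History}
\label{s:hist}

The case where $M$ is a chain goes back to Krasner and
Kaloujnine~\cite{kk}. The elements $t_Q^{-1}gt_{Qg}$ used below come from
the standard proof of their theorem; compare \cite[Section 2.6]{dm}. Wreath
products over posets were introduced by Holland~\cite{holland}. The idea of
embedding a transitive group in a product of groups induced on pairs of
invariant partitions, with one coordinate for each pair, is found in his
work, and in that of Holland and McCleary~\cite{hm} on ordered permutation
groups. We claim no novelty for either of these ideas.

Speed and Bailey~\cite{sb} proved that a poset block structure can be
realised on a Cartesian product. Bailey, Praeger, Rowley and
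Speed~\cite{bprs} showed that its automorphism group is then a generalised
wreath product of symmetric groups. Step~1 of our proof, an induction of
Chinese remainder type, is a form of the Speed--Bailey theorem in which the
coordinates are prescribed in advance.

The factors $G^*(m)$ are those defined in~\cite{abc}, and the proof given
there is the only one we know of the theorem in this form. It passes to the
action on the parts of a minimal partition and argues by induction. Besides
the two results just mentioned, it uses a semidirect decomposition of the
generalised wreath product (see also Lu~\cite{lu}), two lemmas on
distributive lattices, and a comparison, in two cases, between the factors
of $G$ and those of its quotient. We never pass to a quotient group, and
need none of these.

\section{Permutation Groups}
\label{s:pg}

In this section $G\le\Sym(\Omega)$ is transitive and preserves a poset block
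structure $\Lambda$, with associated poset $M$.

\subsection{The factors}

We first recall the definition from \cite[Section 4.4]{abc}. An element
$m\in M$ is the partition $\Pi=\Pi_{D[m]}$, and the greatest member of
$\Lambda$ strictly below it is $\Pi^-=\Pi_{D(m)}$. Let $\Psi$ be the greatest
member of $\Lambda$ with $\Psi\wedge\Pi=\Pi^-$. Then $G^*(m)$ is the group
which the stabiliser of a part of $\Psi\vee\Pi$ induces on the parts of
$\Psi$ inside it.

A down-set meets $D[m]$ in $D(m)$ precisely when it contains $D(m)$ but not
$m$. The largest such down-set is $M\setminus A[m]$, and its union with
$D[m]$ is $M\setminus A(m)$. So the parts of $\Psi$ are the $A[m]$-parts,
and those of $\Psi\vee\Pi$ are the $A(m)$-parts.

The definition therefore reads as follows. Fix $\alpha\in\Omega$, let $Q_m$
be the $A(m)$-part containing $\alpha$, and let $\Omega_m$ be the set of
$A[m]$-parts inside $Q_m$. Then \emph{$G^*(m)$ is the group induced on
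$\Omega_m$ by the setwise stabiliser of $Q_m$ in $G$}.

\subsection{The embedding theorem}

\begin{theorem}\label{t:embed}
Let $G$ be a transitive permutation group on $\Omega$ preserving a poset
block structure with associated poset $M$. Then $\Omega$ can be identified
with $\prod_{m\in M}\Omega_m$ in such a way that
\begin{enumerate}
\item[(a)] for each ancestral set $A$, the $A$-parts are the sets obtained
by prescribing the coordinates indexed by $A$;
\item[(b)] $G$ is a subgroup of the generalised wreath product of the groups
$G^*(m)$ over $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each part $Q$ of each partition in the structure, use transitivity to
choose $t_Q\in G$ with $\alpha\in Qt_Q$. If $Q$ is an $A(m)$-part, then
$Qt_Q=Q_m$. So we can define the $m$th coordinate $\omega_m\in\Omega_m$ of a
point $\omega$ by
\[
\omega_m=\hbox{the $A[m]$-part containing }\omega t_Q,
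\]
where $Q$ is the $A(m)$-part containing $\omega$.

\medskip

\noindent\emph{Step 1. For every ancestral set $A$ and every
$x\in\prod_{j\in A}\Omega_j$, the points $\omega$ with $\omega_j=x_j$ for
all $j\in A$ form an $A$-part.}

We use induction on $|A|$, the case $A=\emptyset$ being trivial. Take $m$
minimal in $A$, so that $B=A\setminus\{m\}$ is ancestral and contains
$A(m)$. The conditions indexed by $B$ define a $B$-part $P$, which lies in
some $A(m)$-part $Q$. Inside $Q$, the remaining condition $\omega_m=x_m$
defines the $A[m]$-part $P'=x_mt_Q^{-1}$. Since $B\cap A[m]=A(m)$ and
$B\cup A[m]=A$, Lemma~\ref{l:meet} shows that $P\cap P'$ is an $A$-part, as
required.

Taking $A=M$, we see that each element of $\prod_{m\in M}\Omega_m$ is the
tuple of coordinates of exactly one point. This is the identification, and
(a) holds.

\medskip

\noindent\emph{Step 2. Every $g\in G$ has the form \emph{(\ref{e:gwp})},
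with $H(m)=G^*(m)$.}

Let $m\in M$ and $x\in\Omega^m$. By Step~1, the points $\omega$ with
$\omega\pi^m=x$ form an $A(m)$-part $Q$. The element $t_Q^{-1}gt_{Qg}$
stabilises $Q_m$, so it induces an element of $G^*(m)$; define $xf_m$ to be
this element. For $\omega\in Q$ we have $\omega g\in Qg$ and
\[
(\omega g)\,t_{Qg}=(\omega t_Q)\,(t_Q^{-1}gt_{Qg}).
\]
Passing to the $A[m]$-parts containing the two sides gives
$(\omega g)_m=\omega_m(xf_m)$. This is~(\ref{e:gwp}), and (b) follows.
\end{proof}

\section{Miscellanea}
\label{s:misc}

\subsection{An example}

Let $G=\mathbb{Z}/4\mathbb{Z}$ act on itself by addition, preserving the
partition $\Pi$ with parts $\{0,2\}$ and $\{1,3\}$. Take
$\Lambda=\{E,\Pi,U\}$ and $\alpha=0$, with $t_\Omega=t_{\{0,2\}}=0$ and
$t_{\{1,3\}}=-1$. The coordinates of a point are then its two binary digits.
For the more significant digit and $g=1$, the element $t_Q^{-1}gt_{Qg}$ is
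the carry: it is $0$ if $Q=\{0,2\}$ and $2$ if $Q=\{1,3\}$. We obtain the
familiar inclusion $C_4\le C_2\wr C_2$.

The last step of the proof in~\cite{abc}, as written, refers to a complement
in $G$ to the kernel of the action on the parts of a minimal partition. In
this example there is no such complement. The proof above does not require
one.

\subsection{Some remarks}

The factors in Theorem~\ref{t:embed} are the smallest possible.

\begin{prop}
Let $G$ be as in Theorem~\ref{t:embed}. Suppose that $\Omega$ is identified
with a product $\prod_{m\in M}\Delta_m$ so that \emph{(a)} holds, and that
$G$ lies in the generalised wreath product over $M$ of groups
$H(m)\le\Sym(\Delta_m)$. Then each $G^*(m)$ is permutation isomorphic to a
subgroup of $H(m)$.
\end{prop}

\begin{proof}
By (a), $Q_m$ is defined by an equation $\omega\pi^m=x$, and the $m$th
coordinate gives a bijection from the set of $A[m]$-parts inside $Q_m$ to
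$\Delta_m$. An element of $G$ stabilising $Q_m$, written in the
form~(\ref{e:gwp}), permutes these parts as $xf_m\in H(m)$ permutes
$\Delta_m$.
\end{proof}

Finally, nothing in our proofs involves counting points. So both results
hold for infinite $\Omega$ as well, provided that $\Lambda$ is finite; the
axiom of choice then supplies the elements $t_Q$.

\end{document}
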